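# Anisotropy in continuum percolation: Threshold estimation within a universal factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the critical intensity $\gamma_c$ of a planar Boolean model of congruent convex grains depends on the orientation distribution. For one family of such distributions, Klatt, Schröder-Turk and Mecke found by simulation that the zero $\gamma_0$ of the mean Euler characteristic lies slightly below $\gamma_c$. Is there an explicit estimate that provably works for all of them? We give a deterministic recursion whose only input is the distribution of the excluded area of two grains. It determines $\gamma_c$ within a universal factor for every convex grain and every orientation distribution. We then find the exact order of the worst error of the Euler characteristic and excluded area approximations. For a grain of aspect ratio $\rho$, the infimum of $\gamma_c/\gamma_0$ over orientation distributions is of order $(\log\rho)\,2^{-\sqrt{2\log_2\rho}}$.

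---

The Boolean model places overlapping grains at the points of a Poisson process. Above a critical intensity $\gamma_c$, the grains form an unbounded cluster [2]. If they are elongated, this threshold depends strongly on their orientation distribution, and one would like to predict it from geometry alone.

Two predictions are widely used. The excluded area approximation treats the critical number of bonds per grain as a constant [3]. The Euler characteristic approximation uses the intensity $\gamma_0$ at which components and holes balance [4]. Klatt, Schröder-Turk and Mecke [1] tested both for rectangles with orientation density proportional to $\cos^\alpha\theta$. They found that $\gamma_0$ is a lower bound, with deviations of 5–30%, and expected it to remain one in more general models.

Less is known rigorously. Branching arguments and their refinements give lower bounds [2, 5, 6]. Broman [7] determined the order of the threshold for long sticks that are either fully aligned or have an orientation density bounded from below. He left open how to express this order as a function of an arbitrary orientation distribution.

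We solve this problem in the plane, for all convex grains (Theorem 1). We then determine, up to constants, how far the classical approximations can be from the truth (Theorem 2). In particular, no fixed positive multiple of $\gamma_0$ is a general lower bound, even for congruent rectangles.

The intuition is that a grain transverse to the majority direction has many chances to connect across a wide gap, so it acts as if it were wider than it is. Steeper grains profit from this, and the gain compounds over many scales. Related multiscale arguments give sufficient moment conditions involving $\exp(c\sqrt{\log x})$ for renewal contact processes [8] and stretched lattices [9]. We do not use those results.

In Section 1, we define the estimate and interpret it as a hierarchical percolation model. In Section 2, we prove that it bounds the threshold from both sides. In Section 3, we apply it to the classical approximations. Two computations are deferred to the appendices.

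## 1. A hierarchical threshold estimate for anisotropic Boolean models

### 1.1 Boolean models and the pair excluded area

Let $K$ be a compact convex set of diameter $1$ and area $A\ge0$. Its aspect ratio is $\rho=1/A$. The grains are translates of $\theta K$, with independent rotations $\theta$ drawn from an arbitrary law $\mu$. The letters $c,C$ denote positive constants that depend on neither $K$ nor $\mu$ and may change from line to line.

For two independent orientations, let
$$X=\operatorname{area}(\theta K-\theta'K),\qquad m=\mathbb EX$$
be the excluded area and its mean. We assume $m>0$, which excludes only parallel segments. The Brunn–Minkowski inequality gives $X\ge4A$. Each grain fits in an axis-parallel unit square, so $X\le4$. The zero of the mean Euler characteristic is $\gamma_0=2/(m-2A)$ [1], and hence
$$2/m\le\gamma_0\le4/m.\tag{1}$$

Fix a diameter of $K$, and let $b\le 1$ be the extent of $K$ perpendicular to it. Then $b/2\le A\le b$. Let $D\in[0,\pi/2]$ be the distance between $\theta$ and $\theta'$ modulo $\pi$. The diameters alone give $X\ge\sin D$. The enclosing $1\times b$ rectangles give $X\le(1+b^2)\sin D+2b(1+\cos D)$. Together with $X\ge 2b$, this yields
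$$(b+D)/3\le X\le4(b+D).\tag{2}$$

We are free to choose the horizontal axis. Let $D_0$ be the angle between this axis and the diameter of a grain, and let $h$ be the vertical extent of the grain. Since $h\ge\max(\sin D_0,b/2)$,
$$(b+D_0)/4\le h\le b+D_0.\tag{3}$$
Let $r\le\pi/4$ be the smallest radius of a closed arc of directions modulo $\pi$ that has probability at least $1/2$. We call such an arc minimal. The next lemma is a version of the classical weak symmetrization inequality.

**Lemma 1.** *We have $r\le6m$. For every axis and every $t\ge0$,*
$$\mathbb P(h\ge r/4)\ge\tfrac12,\qquad \mathbb P(X>t)\le2\,\mathbb P(h>t/32).$$
*If the axis is the centre of a minimal arc, then also $\mathbb P(h>t)\le2\,\mathbb P(X>t/6)$.*

*Proof.* Every open arc of radius $r$ has probability at most $1/2$. Thus $\mathbb P(D_0\ge r)\ge1/2$ and $\mathbb P(D\ge r)\ge1/2$. By (2) and (3), the first two claims follow. The third follows from (2), (3) and $D\le D_0(\theta)+D_0(\theta')$.

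For the last claim, it suffices to show $\mathbb P(D>s/2)\ge\frac12\mathbb P(D_0>s)$ and take $s=t-b$. If $s\ge2r$, require $D_0(\theta)>s$ and $D_0(\theta')\le r$. If $s<2r$, the left side is at least $1/2$ by minimality of $r$. ∎

### 1.2 Recursion and threshold estimate

For an intensity $\gamma$, put $Y=\gamma X$. We split the mean number of bonds $\gamma m$ into dyadic parts:
$$v_0=\mathbb E[Y;\,Y\le1],\qquad v_j=\mathbb E[Y;\,2^{j-1}<Y\le2^j]\quad(j\ge1).$$
Only finitely many are nonzero. Start from $q_{-1}(n)=\mathbf 1_{\{n=0\}}$, and define sequences on $n\ge0$ by
$$f_j=1-(1-q_{j-1})^2,\qquad q_j(n)=\sum_{s=0}^n v_j^s(1-v_j)^{n-s}f_j^{*(s+1)}(n-s).\tag{4}$$
Here $*$ denotes convolution. In particular, $q_0(n)=v_0^n$. Put $\xi_j=\sum_nq_j(n)$.

We call $\gamma$ *stable* if
$$v_j\,\xi_{j-1}<1/4\qquad\text{for all }j\ge0.\tag{5}$$
Otherwise $\gamma$ is *unstable*, and we stop the recursion at the first violation. Since $\xi_{j-1}\ge1$, every $v_j$ used in (4) is below $1/4$. The threshold estimate is
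$$\gamma_*=\inf\{\gamma>0:\gamma\text{ is unstable}\}.$$

**Theorem 1.** *There is a universal constant $C$ with the following property for all $K$ and $\mu$. If $\gamma$ is stable, the Boolean model does not percolate at intensity $\gamma/C$. If $\gamma$ is unstable, it percolates at intensity $C\gamma$. Consequently,*
$$\gamma_*/C\le\gamma_c\le C\gamma_*.$$

### 1.3 Reach of the hierarchical model

The recursion solves the following model exactly. Columns are indexed by the integers. A row of level $j\ge0$ consists of two rows of level $j-1$, its children. In a row of level $j$, each column carries a *link* with probability $v_j$. All links are independent.

An interval of columns is *crossed* in a row if each of its maximal link-free subintervals is crossed in at least one child. At level $-1$, only empty intervals are crossed. Conditioning on the links shows that $n$ columns are crossed at level $j$ with probability $q_j(n)$.

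Three properties follow by induction on the level. Crossing passes to subintervals and to parent rows. Disjoint intervals are crossed independently. If the intervals on both sides of a column are crossed in a row, a link in that column in an ancestor row joins them to a crossing of that ancestor.

Define the *reach* $R_j\ge1$ by $\mathbb P(R_j>n)=q_j(n)$. Its mean $\xi_j$ is nondecreasing in $j$. The sequence $f_j$ is the tail of the maximum of two independent copies of $R_{j-1}$, so $\sum_nf_j(n)\le2\xi_{j-1}$. Summing (4) gives $\xi_j\le4\xi_{j-1}<\infty$ as long as (5) holds.

Let $k_j$ be the least $n$ with $q_j(n)\le1/2$. Since $q_j(n+n')\le q_j(n)q_j(n')$,
$$k_j/2\le\xi_j\le2k_j.\tag{6}$$

**Lemma 2.** *If $\gamma$ is stable, then $\sum_{i>j}v_i\le24/\xi_j$ for all $j\ge-1$. In particular, $\gamma m\le24$.*

*Proof.* Write $k=k_j$. Let $j'$ be the first level with $\sum_{j<i\le j'}v_i\ge2/k$. If there is none, the sum is below $2/k$.

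Otherwise, consider the columns $1,\dots,k+\lfloor k/2\rfloor$ in a row of level $j$. Each of the $\lceil k/2\rceil$ columns $\lfloor k/2\rfloor+1,\dots,k$ has at most $k-1$ columns on either side. With probability at least $1-e^{-1}$, one of them carries a link in an ancestor of level at most $j'$. Hence
$$q_{j'}(k+\lfloor k/2\rfloor)\ge(1-e^{-1})/4>0.158.$$
Each further level at least squares the failure probability, and $0.842^8<1/2$. Therefore $k_{j'+3}\ge3k/2$.

By (5) and (6), each of $v_{j'},\dots,v_{j'+3}$ is at most $1/(2k)$. Thus $\sum_{j<i\le j'+3}v_i\le4/k$. Repeating the argument from level $j'+3$ bounds the whole sum by $(4/k)\sum_{l\ge0}(2/3)^l=12/k\le24/\xi_j$. ∎

## 2. Upper and lower bounds on the percolation threshold

We use four standard tools.

- Increasing events of a Poisson process are positively correlated (Harris inequality [10]).
- Increasing events occur on disjoint sets of Poisson points with probability at most the product of their probabilities (BK inequality [2, 11]).
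- The expected number of tuples of distinct Poisson points in a set equals the product intensity measure of that set (Mecke formula [10]).
- A site process on $\mathbb Z^2$ with bounded range of dependence percolates if its marginals are close enough to $1$, in terms of that range only [12].

### 2.1 Percolation above an unstable intensity

Let $\gamma$ be unstable, with first violation of (5) at level $j_*$. By Lemma 2, the intensity $25/m$ is unstable. We may therefore assume $\gamma m\le25$, so that $\gamma r\le150$. We embed the hierarchical model in a Boolean model of intensity $C\gamma$.

**Uprights and beams.** Take columns of width $1/10$, and consider a cell of height $y$ in one column. An *upright* is a segment inside a grain that crosses the cell from bottom to top. A *beam* is a segment inside a grain that crosses the five columns centred on the cell, staying within its row.

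Grains of intensity $\lambda$ with $h\ge40y$ supply each cell with a Poisson number of uprights of mean $\lambda y/20$. Indeed, each such grain contains a segment of height $2y$ and width at most $1/20$. This segment crosses the cell if its lower end lies in a suitable $\frac1{20}\times y$ rectangle just below the cell.

Grains of intensity $\lambda$ with $D_0\le\min(\pi/4,y/2)$ supply the same mean number of beams. Here we use a piece of the diameter of width $6/10$ and height at most $y/2$. Its left end is required to lie in a suitable $\frac1{10}\times\frac y2$ rectangle.

In both cases, these rectangles do not overlap for different cells of a grid. The supplies to different cells are thus independent. We trim each segment to the cell or the five columns that it crosses.

**Choice of scales.** Put $c_1=10^{-4}$, $c_2=c_1/150$, and
$$y_j=c_12^j/\gamma,\qquad y_*=c_2\max(r,v_0/\gamma)\le y_0.$$
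Rows of level $j$ have height $y_j$. The bottom strip of height $y_*$ in each row of level $0$ consists of *thin* cells. These are not needed if $v_0=0$.

Cover a minimal arc by boundedly many arcs of radius $c_2r/4$. This gives an axis with $\mathbb P(D_0\le c_2r/4)\ge\kappa$, for a universal $\kappa>0$. These grains supply beams in all rows of height at least $y_*/2$.

By Lemma 1 and a quantile coupling, half of the grains can be given labels $\tilde X$, distributed as $X$, such that $h\ge\tilde X/32$. Those with $2^{j-1}<\gamma\tilde X\le2^j$ satisfy $h\ge40y_j$. They form a fraction at least $2^{-j-1}v_j$ of all grains.

For thin cells, note that $v_0\le v_0/2+\mathbb P(Y>v_0/2)$. Lemma 1 then gives $\mathbb P(h\ge40y_*)\ge v_0/4$.

Take five independent Boolean models, each of intensity $\Lambda\gamma$. The first supplies uprights at levels $j\ge1$, according to the labels. The second supplies beams at these levels, with a fraction $2^{-j}$ reserved for level $j$. The third and fourth supply thin uprights and thin beams. The fifth is kept for the last step. For a large universal $\Lambda$, the mean numbers per cell satisfy:

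| Cell | Uprights | Beams |
|---|---|---|
| level $j\ge1$ | $\ge\Lambda c_1v_j/40\ge4v_j$ | $\ge\Lambda\kappa c_1/20\ge4$ |
| thin | $\ge\Lambda c_2v_0^2/80\ge4v_0^2$ | $\ge\Lambda\kappa c_2v_0/20\ge4v_0$ |

**Horizontal crossings.** Let $I$ be a row of level $j<j_*$, and let $U$ be an interval of $n\ge1$ columns. Let $U^+$ be $U$ with one column added on each side. Let $H(I,U)$ be the event that the segments supplied to cells of level at most $j$ within $I$ cross $U^+\times I$ from left to right. We claim
$$\mathbb P(H(I,U))\ge q_j(n).\tag{7}$$

At level $0$, use $s=\lceil(n+1)/4\rceil$ thin beams whose five-column stretches overlap consecutively in one column. Join them by $s-1$ thin uprights. Since $v_0<1/4$, this succeeds with probability at least $v_0^{3s-2}\ge v_0^n$.

At level $j\ge1$, a cell has both an upright and a beam with probability at least $v_j$. Thin these cells to probability exactly $v_j$, and regard them as links. Adjacent links are joined by their beams. Links separated by a gap $U'$ are joined if $H(I',U')$ holds in either child $I'$ of $I$. The same applies at the two ends of $U$.

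The two children are independent of each other and of the links. Conditionally on the links, the Harris inequality therefore bounds the probability of bridging all gaps from below by $\prod f_j(|U'|)$. Averaging over the links gives (4), and (7) follows.

**An unbounded cluster.** Suppose first that $j_*\ge1$, and put $k=k_{j_*-1}$. Form blocks of $\lceil k/2\rceil$ columns in rows of level $j_*-1$.

Two horizontally adjacent blocks are crossed from left to right with probability above $1/2$. For $k\ge2$ this is (7) with $n=k-1$. For $k=1$ it suffices to use a beam from the fifth model. Two vertically adjacent blocks are crossed from bottom to top by uprights of level $j_*$, whose mean number is at least
$$2kv_{j_*}\ge\xi_{j_*-1}v_{j_*}\ge1/4.$$

If $j_*=0$, use blocks of one column and height $y_*/2$. The corresponding mean numbers of beams and thin uprights are at least $2v_0\ge1/2$ and $4v_0^2\ge1/4$.

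In every case, both crossings have probability at least $1/5$. Superpose $N$ independent copies of the construction. Call a block good if it is crossed horizontally together with its right neighbour, and vertically together with its upper neighbour. This has probability at least $1-2(4/5)^N$, and the range of dependence is bounded by a universal number of blocks. The crossings of adjacent good blocks are connected. By [12], the model of intensity $5N\Lambda\gamma$ percolates for a large universal $N$. ∎

### 2.2 Absence of percolation below a stable intensity

Let $\gamma$ be stable, and consider the intensity $\varepsilon\gamma/12$ for a small universal $\varepsilon$. Choose the axis at the centre of a minimal arc. Enclose each grain in an axis-parallel $1\times h$ rectangle.

By Lemma 1, these rectangles can be covered by the taller half of a Poisson process of $1\times6X$ rectangles of twice the intensity. Rescale the vertical direction by $\gamma/6$. It then suffices to exclude percolation for $1\times Y$ rectangles of intensity $\varepsilon$. A rectangle has level $0$ if $Y\le1$, and level $j\ge1$ if $2^{j-1}<Y\le2^j$.

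**Weighted connection probabilities.** The cell $(x,i)$ of level $j$ is now $[4x,4x+4)\times[2^ji,2^j(i+1))$. Its *window* is the cell widened by $1/2$ on the left and on the right. Two cells are connected if their windows intersect or are joined by a chain of distinct, consecutively intersecting rectangles.

Let $\tau_j(x,i)$ be the probability that the level-$j$ cells $(0,0)$ and $(x,i)$ are connected using levels at most $j$. Define $\tau'_j$ in the same way using levels below $j$. Put
$$N_j(x)=\sum_i4^{|i|}\tau_j(x,i),\qquad N'_j(x)=\sum_i4^{|i|}\tau'_j(x,i).$$

Split both cells into their lower and upper halves. The vertical offset between two halves, measured at level $j-1$, is at least $|i|$ in absolute value. It is at least $|i|+1$ if $|i|\ge2$. The terms with $|i|\le1$ contribute at most $9$ to $N'_j$. Hence
$$N'_j\le\min\big(2N_{j-1},\ 9+\tfrac12N_{j-1}\big).\tag{8}$$

For $j\ge1$, the mean number of level-$j$ rectangles centred in a cell is at most $8\varepsilon v_j$. Each lies within the windows of that cell and its two vertical neighbours, which have total weight $9$. Cut a chain at its level-$j$ rectangles. The remaining pieces use disjoint sets of lower rectangles. The Mecke formula and the BK inequality give
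$$N_j\le\sum_{s\ge0}\beta^s(N'_j)^{*(s+1)},\qquad\beta=9^2\cdot8\varepsilon v_j,\tag{9}$$
where the convolution is on $\mathbb Z$.

**Comparison with the recursion.** Put
$$\pi_j=\prod_{i>j}(1-v_i),\qquad\psi(p)=-\ln(1-p),\qquad c_*=e^{-192},\qquad M=\frac{36}{c_*\ln2}.$$
Lemma 2 gives $\pi_j\ge e^{-48/\xi_j}$, so
$$\pi_j^n\ge c_*\qquad\text{for }n\le4\xi_j.\tag{10}$$
Write $n=\max(|x|-1,0)$ for the number of columns strictly between $0$ and $x$. We prove by induction that
$$N_j(x)\le36,\qquad N_j(x)\le M\pi_j^n\,\psi(q_j(n)).\tag{11}$$
The second bound is trivial for $n=0$, since $\psi(1)=\infty$.

*Level $0$.* Two rectangles have excluded area $2(Y+Y')$. The integral operator with kernel $Y+Y'$, restricted to $Y,Y'\le1$, has norm at most $2\,\mathbb E[Y^2;Y\le1]^{1/2}\le2\sqrt{v_0}$. The mean number of chains of $s$ rectangles starting in a window is therefore at most $12\varepsilon(4\varepsilon\sqrt{v_0})^{s-1}$.

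Such a chain reaches rows of total weight at most $3\cdot4^s$. For $n\ge1$, it can reach the window in column $x$ only if $s\ge4n-1\ge2n+1$. Summing over $s$ gives
$$N_0(x)\le\mathbf 1_{\{n=0\}}+288\varepsilon(256\varepsilon^2v_0)^n.$$
Since $\pi_0\ge c_*$ and $q_0(n)=v_0^n$, this implies (11) for small $\varepsilon$.

*Level $j\ge1$.* Abbreviate $v=v_j$, $\xi=\xi_{j-1}$ and $k=k_{j-1}$. Let $g(n)=\pi_{j-1}^nf_j(n)$, which is nonincreasing. Since $\psi(f_j)=2\psi(q_{j-1})$, the induction hypothesis and (8) give
$$N'_j(x)\le27,\qquad N'_j(x)\le M\pi_{j-1}^n\psi(f_j(n)).\tag{12}$$

These bounds imply $N'_j(x)\le2Mg(n)$. If $f_j(n)\le1/2$, use $\psi(f_j)\le2f_j$. Otherwise $q_{j-1}(n)>1/4$, so $n\le4\xi$, and (10) gives $2Mg(n)\ge Mc_*\ge27$.

Put $G(x)=g(n)$, $S=\sum_xG(x)\le5\xi$ and $\eta=2M\beta$. By stability, $\eta S\le C\varepsilon v\xi\le1/4$ for small $\varepsilon$. Then (9) gives $N_j\le27/(1-\eta S)\le36$, which is the first bound in (11).

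If $n<k$, then $q_j(n)>1/2$, and $\pi_j^n\ge c_*$ by (6) and (10). The second bound in (11) then follows from the first. We may thus assume $n\ge k$.

Chains can move backwards, while the recursion only moves forwards. Appendix A shows that
$$\sum_{s\ge1}\eta^sG^{*(s+1)}(x)\le6\eta S\,g(n)+4\sum_{t=1}^n(2\eta)^tg^{*(t+1)}(n-t).\tag{13}$$
On the other hand, (4) and $\pi_{j-1}=(1-v)\pi_j$ give the identity
$$\Gamma(n):=\pi_j^nq_j(n)-g(n)=\sum_{t=1}^n(\pi_jv)^tg^{*(t+1)}(n-t).$$
Keeping only $t=1$ and using $g(l)\ge c_*/2$ for $l<k$, we obtain
$$\Gamma(n)\ge c_*v\,g(n)\sum_{l<k}g(l)\ge\tfrac14c_*^2\,v\xi\,g(n).$$

Recall that $\eta=C\varepsilon v$ and $\pi_j\ge c_*$. Both terms on the right of (13) are therefore at most $C\varepsilon\,\Gamma(n)$. For small $\varepsilon$, the terms $s\ge1$ in (9) contribute at most $M\Gamma(n)$. Adding (12) gives
$$N_j(x)\le M\pi_j^n\Big[(1-v)^n\big(\psi(f_j(n))-f_j(n)\big)+q_j(n)\Big]\le M\pi_j^n\psi(q_j(n)).$$
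The last step uses $f_j\le q_j$ and the fact that $\psi(p)-p$ is nonnegative and increasing. This proves (11).

Finally, choose $j\ge1$ so large that all rectangles have level at most $j$. By (9), $\sum_xN_j(x)\le2MS/(1-\eta S)<\infty$. Every cell is thus connected to finitely many cells almost surely, and there is no unbounded cluster. This completes the proof of Theorem 1. ∎

## 3. Accuracy of the Euler characteristic and excluded area approximations

By (1), the ratio $\gamma_c/\gamma_0$ and the critical number of bonds $\gamma_cm$ agree within a constant factor. One theorem therefore covers both approximations.

**Theorem 2.** *For all $K$ and $\mu$, we have $\gamma_c\le C\gamma_0$. For every $K$ with $2\le\rho<\infty$,*
$$c\,(\log_2\rho)\,2^{-\sqrt{2\log_2\rho}}\ \le\ \inf_\mu\frac{\gamma_c}{\gamma_0}\ \le\ C\,(\log_2\rho)\,2^{-\sqrt{2\log_2\rho}}.$$
*The same bounds hold for $\inf_\mu\gamma_cm$.*

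The first claim follows from Theorem 1 and Lemma 2, which gives $\gamma_*\le24/m$. Every $\gamma<1/16$ is stable because $X\le4$, so also $\gamma_*m\ge1/(4\rho)$. These two facts settle bounded $\rho$. From now on $\rho$ is large, and we put
$$L=\sqrt{2\log_2\rho}.$$
We must show that $\inf_\mu\gamma_*m$ is of order $L^22^{-L}$.

### 3.1 A lower bound for all orientation distributions

Let $a=\lceil L-\log_2L+17\rceil$, so that $a2^{-a}\ge cL^22^{-L}$. We show that every $\gamma$ with $\gamma m\le a2^{-a}$ is stable. For such $\gamma$ we have $Y\le4\gamma\le\rho$, so $v_j=0$ for $j>J:=\lceil L^2/2\rceil$.

We follow a moment of the reach whose order decreases as the reach grows. Put
$$p_1=\lceil12\log_2a\rceil,\qquad T_p=p\,2^{a-p}\quad(p_1\le p\le a).$$
Appendix B proves the following one-step estimate. If $p_1\le p\le a$ is an integer and $\|R_{j-1}\|_p\le t\le T_p$, then
$$\mathbb ER_j^p\le2t^p\,(1+6\cdot2^av_j).\tag{14}$$

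For $1\le t\le T_{p_1}$, let $p(t)$ be the largest integer $p\le a$ with $t\le T_p$. For larger $t$, set $p(t)=p_1$. This function is nonincreasing. Define
$$\Phi(t)=\int_1^tp(s)\,d\log_2s,\qquad t_{-1}=1,\qquad t_j=t_{j-1}\big[2(1+6\cdot2^av_j)\big]^{1/p(t_{j-1})}.$$
Then $\Phi(t_j)-\Phi(t_{j-1})\le1+12\cdot2^av_j$. Since $2^a\sum_jv_j\le a$, we get $\Phi(t_j)\le J+1+12a$ for $j\le J$.

On the other hand, $T_a=a$ and $p\log_2(T_p/T_{p+1})\ge p-2$. For large $\rho$, it follows that
$$\Phi(T_{p_1})\ge a\log_2a+\sum_{p=p_1}^{a-1}(p-2)\ge\frac{a^2}2+a\log_2a-3a\ge J+1+12a.$$
The last inequality holds because $a+\log_2a-15\ge L+1$, and hence
$$\frac{a^2}2+a\log_2a-15a\ge\frac{(L+1)^2-(\log_2a-15)^2}{2}\ge\frac{L^2}2+2.$$

Thus $t_j\le T_{p_1}$ for all $j\le J$. By (14) and monotonicity of norms, induction gives $\|R_j\|_{p(t_j)}\le t_j$. At every step of this induction,
$$v_j\xi_{j-1}\le a2^{-a}T_{p_1}=a\,p_12^{-p_1}<1/4.$$
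So $\gamma$ is stable, and $\gamma_*m\ge a2^{-a}\ge cL^22^{-L}$. ∎

### 3.2 Orientation distributions that attain the bound

Now let $a=\lfloor L-\log_2L-7\rfloor$ and $u=2^{1-a}$. We choose $a+1$ levels such that links at each of them nearly double the reach. Start from $x_0=j_0=1$. For $0\le i<a$, put
$$w_i=\lceil2^i/a\rceil,\qquad x_{i+1}=2x_i+1-w_i,\qquad j_{i+1}=j_i+1+\Big\lceil\log_2\frac8{uw_i}\Big\rceil.$$
Induction gives $x_i\ge2^i(1-\frac i{2a})\ge2^{i-1}$. In particular, $w_i\le x_i$. Moreover $uw_i\le1$, and
$$j_a\le\frac{a^2}2+a\log_2a+6a\le\frac{L^2}2-a.\tag{15}$$
The second inequality uses $a+\log_2a+7\le L$.

Set $\gamma=u\rho$, and let $X(\theta)$ be the excluded area of $\theta K$ and $K$. It is continuous in $\theta$, with $X(0)\le4b\le8/\rho$ and $X(\pi/2)\ge1$. By (15), $2^{j_a}\le\gamma$. We can therefore choose angles $\theta_0,\dots,\theta_a$ with $\gamma X(\theta_i)=2^{j_i}$.

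Let $\mu$ give probability $u2^{-j_i}$ to $\theta_i$. The remaining probability, which is at least $1/2$, goes to the angle $0$. Pairs consisting of $0$ and $\theta_i$ show that $v_{j_i}\ge u$. By (2) and the triangle inequality, $X\le12(X(\theta)+X(\theta'))$. Therefore
$$\gamma m\le24\big(8u+(a+1)u\big)\le CL^22^{-L}.\tag{16}$$

It remains to show that $\gamma$ is unstable. Suppose it is stable. We claim that
$$q_{j_i-1}(x_i-1)\ge1/2\qquad(0\le i\le a).$$
This is trivial for $i=0$. For the induction step, consider the columns $1,\dots,x_{i+1}-1$. Each of the $w_i$ columns $x_{i+1}-x_i,\dots,x_i$ has at most $x_i-1$ columns on either side. One of them carries a link of level $j_i$ with probability at least $uw_i/2$. Hence
$$q_{j_i}(x_{i+1}-1)\ge uw_i/8.$$
The next $j_{i+1}-j_i-1$ levels raise this probability to at least $1-e^{-1}$, which proves the claim.

It follows that $\xi_{j_a-1}\ge x_a/2\ge2^{a-2}$. Then $v_{j_a}\xi_{j_a-1}\ge1/2$, contradicting (5). Thus $\gamma_*\le\gamma$, and (16) completes the proof of Theorem 2. ∎

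### 3.3 Comparison with the branching bound and with simulations

The integral operator whose kernel is the excluded area has norm at most $(\mathbb EX^2)^{1/2}$. Counting chains therefore gives the classical branching bound $\gamma_c\ge(\mathbb EX^2)^{-1/2}$. For a mixture of aligned grains with a fraction $1/\rho$ of perpendicular ones, this bound is only of order $\gamma_0/\sqrt\rho$. The loss in Theorem 2 is smaller than every power of $\rho$, and it is optimal.

For the densities proportional to $\cos^\alpha\theta$ simulated in [1], both $\mathbb ED$ and $(\mathbb ED^2)^{1/2}$ are of order $(1+\alpha)^{-1/2}$. By (2), $\mathbb EX^2\le Cm^2$. The branching bound and Theorem 2 then give $c\gamma_0\le\gamma_c\le C\gamma_0$, uniformly in $\alpha$ and in the aspect ratio. This is consistent with the agreement observed in [1].

The same argument applies to uniform distributions on $[-t,t]$. For rectangles, varying $t$ moves $m$ continuously from $4A$ to at least a universal constant. For large $\rho$, we can thus match the value of $m$ in Section 3.2, which is at most $CL/\rho$.

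The two resulting models have the same mean area, perimeter and Euler characteristic at every intensity. Their thresholds differ by a factor of order $2^L/L^2$, which is unbounded. Hence no formula built from the mean Minkowski functionals can predict $\gamma_c$ within a universal factor.

## 4. Conclusion and Outlook

For congruent convex grains in the plane, the distribution of the pair excluded area determines the percolation threshold within a universal factor. The recursion (4) extracts this estimate without simulations or empirical parameters. The mean excluded area alone is not enough: the approximations based on it can overestimate $\gamma_c$ by a factor of order $2^{\sqrt{2\log_2\rho}}/\log\rho$, and never by more.

Our constants are large and have not been optimized. The theorems give the order of the threshold, not the percent-level accuracy of simulations. In particular, they do not decide whether $\gamma_0\le\gamma_c$ holds with constant one for discs or for the family simulated in [1]. They also leave open the corresponding estimate in three dimensions, where transverse paths need not meet.

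## Appendix A. Chains with backward steps

We prove (13). By symmetry, let $x=n+1\ge2$. The sum $\sum_{s\ge0}\eta^sG^{*(s+1)}(x)$ runs over walks from $0$ to $x$ with $s+1$ steps.

Call a step a *record* if it strictly increases the running maximum, capped at $x$. Let $0=e_0<e_1<\dots<e_{t+1}=x$ be the successive values of this capped maximum. The record step from $e_l$ to $e_{l+1}$ has length at least $e_{l+1}-e_l$. Since $g$ is nonincreasing, its weight is at most $g(e_{l+1}-e_l-1)$.

The values $e_l$, the places of the other steps in the sequence, and the increments of those steps determine the walk. Indeed, each record step but the last has a known endpoint, and the last is fixed by the total displacement $x$.

The other steps fall into $t+2$ slots around the record steps. Summing freely over their increments gives a factor $\eta S$ per step. Thus
$$\sum_{s\ge0}\eta^sG^{*(s+1)}(x)\le\sum_{t=0}^n\eta^t(1-\eta S)^{-(t+2)}g^{*(t+1)}(n-t).$$
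Subtract the term $G(x)=g(n)$. Since $\eta S\le1/2$, we have $(1-\eta S)^{-2}-1\le6\eta S$ and $(1-\eta S)^{-(t+2)}\le4\cdot2^t$. This gives (13). ∎

## Appendix B. Moments of the reach

We prove (14), using $2^av\le a$ for $v=v_j$. Let $Q_0,Q_1,\dots$ be independent variables with tail $f_j$, and put $\sigma=2^{1/p}t\le2T_p$. Each $Q_l$ is distributed as a maximum of two copies of $R_{j-1}$, so $\mathbb EQ_l^i\le\sigma^i$ for $i\le p$.

Write $\Delta(x)=x^p-(x-1)^p$. Dropping the factors $1-v$ in (4) gives
$$\mathbb ER_j^p=\sum_{x\ge1}\Delta(x)\,q_j(x-1)\le\sum_{s\ge0}v^sZ_s,$$
where
$$Z_s=\mathbb E\sum_{x_0=1}^{Q_0}\cdots\sum_{x_s=1}^{Q_s}\Delta(x_0+\dots+x_s).$$
Clearly $Z_0\le\sigma^p$.

For $s=1$, the inner sum is $\varphi(x_0)=(x_0+Q_1)^p-x_0^p$, which is increasing in $x_0$. Its sum over $x_0$ is at most $\varphi(Q_0)+\int_0^{Q_0}\varphi$. Therefore
$$Z_1\le\mathbb E(Q_0+Q_1)^p+\frac{\mathbb E\big[(Q_0+Q_1)^{p+1}-Q_0^{p+1}-Q_1^{p+1}\big]}{p+1}\le2^p\sigma^p\Big(1+\frac{2\sigma}p\Big).$$
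Only moments of order at most $p$ occur in the binomial expansions. Since $\sigma\le2p\,2^{a-p}$, this gives $vZ_1\le5\cdot2^av\,\sigma^p$.

For $s\ge2$, use $\Delta(x)\le px^{p-1}$ and $s+1\le3^{s/2}$ to obtain
$$Z_s\le p\,\mathbb E\big[Q_0\cdots Q_s\,(Q_0+\dots+Q_s)^{p-1}\big]\le p(s+1)^{p-1}\sigma^{p+s}\le p\,\sigma^p\,(3^{p/2}\sigma)^s.$$
Put $w=3^{p/2}\sigma v$. Then $w\le2a\,(2^av)(\sqrt3/2)^p$, which is at most $1/2$ for $p\ge12\log_2a$ and large $a$. In the same range,
$$\sum_{s\ge2}v^sZ_s\le2pw^2\sigma^p\le8a^4(3/4)^p\,2^av\,\sigma^p\le2^av\,\sigma^p.$$
Adding the three contributions and using $\sigma^p=2t^p$ proves (14). ∎
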